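\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\dl}{\operatorname{dl}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\FF}{\mathbb{F}}

\title[Character degrees and derived length]{Character degrees and derived length in normally monomial $p$-groups of maximal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a normally monomial $p$-group of maximal class with $k$ irreducible character degrees has derived length at most $2\log_2k+11$. This settles the conjectured logarithmic form of Taketa's inequality for the class of groups in which Keller, Ragan, and Tims proposed to study it in 2004, and for which they obtained a linear bound. The result follows from a bound, valid for every $p$-group of maximal class, in terms of the derived subgroups of the terms of the lower central series.
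\end{abstract}

\maketitle

\section{Introduction}

\noindent One of the oldest links between the characters and the structure of a finite $p$-group $G$ is the inequality
$$\dl(G)\leq |\cd(G)|$$
of K. Taketa \cite{Tak30}, where $\dl(G)$ is the derived length of $G$ and $\cd(G)$ is the set of degrees of its complex irreducible characters. It has long been conjectured that this is far from the truth, and that $\dl(G)\leq C_1\log|\cd(G)|+C_2$ for some absolute constants $C_1$ and $C_2$. For a solvable group $G$, T. M. Keller \cite{Kel02} proved a bound of this kind for the derived length of $G$ modulo its Fitting subgroup. That theorem says nothing about $p$-groups, where it has been very hard to improve on Taketa's inequality at all.

For this reason, T. M. Keller, D. Ragan, and G. T. Tims \cite{KRT04} proposed to solve the problem first for the normally monomial $p$-groups of maximal class. (A group is \emph{normally monomial} if each of its irreducible characters is induced from a linear character of a normal subgroup.) These groups have unbounded derived length, by a construction of L. G. Kov\'acs and C. R. Leedham-Green \cite{KL86}, and the main theorem of \cite{KRT04} states that they satisfy
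$$\dl(G)\leq \tfrac12|\cd(G)|+\tfrac{11}{2}.$$
They were studied further by A. Mann \cite{Man06} and M. C. Slattery \cite{Sla10} but, as far as we know, no sublinear bound has been found. Here we prove the conjecture for these groups.

\begin{thmA}
Let $p$ be a prime and let $G$ be a normally monomial $p$-group of maximal class. Then
$$\dl(G)\leq 2\log_2|\cd(G)|+11.$$
\end{thmA}

The groups of \cite{KL86} have order $p^p$, hence fewer than $p$ character degrees, and derived length about $\log_2p$. So the order of growth in Theorem A is the right one, and the coefficient $2$ cannot be replaced by a number smaller than $1$. For a fixed prime, the $p$-groups of maximal class have bounded derived length; the point of Theorem A is that its constants do not depend on $p$.

Write $G_i$ for the $i$th term of the lower central series of $G$, and let
$$t(G)=|\{\,G_i' \mid i\geq 2\,\}|$$
be the number of distinct derived subgroups of these terms. For the groups in Theorem A, a short argument shows that $t(G)\leq|\cd(G)|$. Most of our work goes into the following result, which needs no hypothesis on characters.

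\begin{thmB}
Let $p$ be a prime and let $G$ be any $p$-group of maximal class. Then
$$\dl(G)\leq 2\lceil\log_2 t(G)\rceil+9.$$
\end{thmB}

We do not know whether $t(G)$ is polynomially bounded in terms of $|\cd(G)|$ when $G$ is not normally monomial. In particular, we do not settle the conjecture for all groups of maximal class, let alone for all $p$-groups.

Theorem B reduces to a statement on Lie algebras of maximal class. What has to be ruled out is a long stretch of the lower central series on which the derived subalgebra does not change. We show that such a stretch produces a lowering operator that commutes with the action of a fixed ideal on a long section of the algebra. The ideal then acts commutatively on this section, this forces it to act trivially, and triviality propagates back to the top of the algebra, which is absurd. The argument takes place in a graded algebra. In order to get there, we prove that the degree of commutativity of the quotients is constant, except near the two ends of the lower central series.

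In Section \ref{sec:groups} we collect what we need on groups of maximal class. In Section \ref{sec:Lie} we state our theorem on Lie algebras and introduce the structure constants used to prove it. We study the degree of commutativity in Section \ref{sec:stable}, and the graded case in Section \ref{sec:graded}, where we also prove the theorem on Lie algebras. Theorems A and B are deduced in Section \ref{sec:final}.

\section{General statements on groups of maximal class}\label{sec:groups}

\subsection{Known results}
Let $G$ be a $p$-group of maximal class and order $p^\nu\geq p^4$. Then $G/G_2$ is elementary abelian and $[G:G_i]=p^i$ for $2\leq i\leq\nu$. The normal subgroups of $G$ of index at least $p^2$ are exactly the subgroups $G_i$ with $i\geq2$ (see \cite{Bla58} or \cite[Ch.~3]{LM02}). In particular, every normal subgroup of $G$ is comparable with every $G_i$, and every non-abelian quotient of $G$ has center of order $p$.

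We need only a weak form of the known bounds for the degree of commutativity.

\begin{thm}\label{thm:doc}
Let $G$ be a $p$-group of maximal class and order $p^\nu\geq p^4$. Then there is an integer $l\geq0$ such that $2l\geq \nu-3p$ and $[G_i,G_j]\leq G_{i+j+l}$ for all $i,j\geq2$.
\end{thm}
\begin{proof}
For $p\leq5$ this is due to N. Blackburn \cite{Bla58}. For $p\geq7$ it was proved by R. Shepherd \cite{She70} and by C. R. Leedham-Green and S. McKay \cite{LM76}. In fact $2l\geq\nu-2p+5$ for these primes, by \cite{Fer95}.
\end{proof}

\begin{cor}\label{cor:tail}
Let $G$ be as in Theorem \ref{thm:doc}. If $p\leq3$, then $\dl(G)\leq4$. If $p\geq5$, then $\dl(G_{p-1})\leq2$.
\end{cor}
\begin{proof}
If $p\leq3$, then $G^{(4)}\leq G_{16+7l}$ and $16+7l\geq 3p+2l\geq\nu$. If $p\geq5$, then $G_{p-1}''\leq G_{4p-4+3l}$ and $4p-4+3l\geq3p+2l\geq\nu$.
\end{proof}

\subsection{Character degrees}
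The next lemma is the only place where normal monomiality is used. The connection that it describes is known (compare \cite{KRT04} and \cite{Sla10}), and we include the short proof.

\begin{lem}\label{lem:degrees}
Let $G$ be a normally monomial $p$-group of maximal class. If $a\geq2$ and $G_a'\neq G_{a+1}'$, then $p^{a+1}\in\cd(G)$. In particular, $t(G)\leq|\cd(G)|$.
\end{lem}
\begin{proof}
The group $G/G_{a+1}'$ is not abelian, so it has cyclic center. Hence there is $\chi\in\Irr(G)$ with kernel $G_{a+1}'$. Write $\chi=\lambda^G$, where $\lambda$ is a linear character of a normal subgroup $A$ of $G$. Since $A'$ is normal in $G$ and lies in the kernel of $\lambda$, we have $A'\leq G_{a+1}'$. Thus $A$ does not contain $G_a$, and so $A\leq G_{a+1}$. It follows that $\chi(1)=[G:A]\geq p^{a+1}$. On the other hand, $G_{a+1}/G_{a+1}'$ is abelian, so $\chi(1)\leq[G:G_{a+1}]=p^{a+1}$.

There are $t(G)-1$ integers $a$ as in the statement, and also $1\in\cd(G)$. This gives the last assertion.
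\end{proof}

\section{Statements for Lie algebras}\label{sec:Lie}

\subsection{Our setting}\label{sec:setting}
Let $n\geq2$ and let $\FF$ be a field whose characteristic is $0$ or larger than $n$. Let $L$ be a Lie algebra over $\FF$ with a basis $x,e_1,\dots,e_n$ such that
$$[x,e_i]=e_{i+1}\quad\text{for all } i\geq1,$$
where $e_i=0$ for $i>n$. Write $L_i$ for the span of the elements $e_j$ with $j\geq i$. We assume that $L_i$ is the $i$th term of the lower central series of $L$ for every $i\geq2$. Hence $[L_i,L_j]\subseteq L_{i+j}$ for $i,j\geq2$.

The only subspaces of $L_2$ that are invariant under $\ad x$ are the $L_j$. So for each $a\geq2$ there is a unique integer $f(a)\leq n+1$ such that
$$[L_a,L_a]=L_{f(a)}.$$
The function $f$ is non-decreasing and, since $[L_a,L_a]=[L_a,L_{a+1}]$,
\begin{equation}\label{eq:lower}
f(a)\geq\min\{2a+1,\,n+1\}.
\end{equation}
Let $t(L)$ be the number of distinct values of $f$. The following result will be proved in Sections \ref{sec:stable} and \ref{sec:graded}.

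\begin{thm}\label{thm:Lie}
In the setting above, $\dl(L)\leq2\lceil\log_2t(L)\rceil+7$.
\end{thm}

\subsection{Structure constants}
For $\delta\geq0$ and $i,j\geq2$ with $i+j+\delta\leq n$, let $c_\delta(i,j)$ be the coefficient of $e_{i+j+\delta}$ in $[e_i,e_j]$. We call $i+j+\delta$ the \emph{level} of this constant. Of course, $c_\delta(i,i)=0$ and $c_\delta(j,i)=-c_\delta(i,j)$. Applying the derivation $\ad x$ to $[e_i,e_j]$, we get
\begin{equation}\label{eq:pascal}
c_\delta(i,j)=c_\delta(i+1,j)+c_\delta(i,j+1)\qquad\text{if } i+j+\delta<n.
\end{equation}
This recurrence, together with the Jacobi identity, is the standard tool in the subject; see \cite{She70, LM76, Fer95}.

\begin{lem}\label{lem:poly}
Let $r\geq2$ and $\delta\geq0$. Suppose that $c_\delta(i,j)\neq0$ for some $i,j\geq r$, and let $s$ be the least value of $i+j$ for such a pair. If $s\leq S\leq n-\delta$, then the function
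$$g_S(i)=(-1)^ic_\delta(i,S-i),\qquad r\leq i\leq S-r,$$
is not identically zero, and it is given by a polynomial in $i$ of degree at most $S-s$. In particular, $c_\delta(i,j)\neq0$ whenever $i,j\geq r$ and $i+j=s$.
\end{lem}
\begin{proof}
Note that $s\geq2r+1$, and define $g_{s-1}$ by the same formula. By \eqref{eq:pascal}, $g_{S-1}(i)=g_S(i)-g_S(i+1)$. Hence the finite difference of $g_S$ of order $S-s$ is $\pm g_s$, which is not zero, and the next one is $\pm g_{s-1}=0$. As $(S-s)!\neq0$ in $\FF$, the result follows from Newton's interpolation formula.
\end{proof}

\section{The degree of commutativity}\label{sec:stable}

We keep the setting of Section \ref{sec:setting}. For $r\geq2$ and $f(r)\leq m\leq n$, let $\delta_r(m)$ be the least $\delta$ for which there is a non-zero constant $c_\delta(i,j)$ of level at most $m$ with $i,j\geq r$. This is the degree of commutativity of $L_r$ modulo $L_{m+1}$. It is defined because there is a non-zero constant of level $f(r)$ with $i,j\geq r$, and for the same reason
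\begin{equation}\label{eq:small}
\delta_r(m)+2r+1\leq f(r).
\end{equation}
It is a non-increasing function of $m$, and
\begin{equation}\label{eq:doc}
[L_i,L_j]\subseteq L_{\min\{i+j+\delta_r(m),\,m+1\}}\qquad\text{for all } i,j\geq r.
\end{equation}

We now show that if $\delta_r$ drops late, then $L$ must end soon afterwards. A similar phenomenon for graded algebras can be seen in \cite{Mil04}.

\begin{prop}\label{prop:stable}
Let $r\geq2$ and $d=f(r)$. If $6d\leq m\leq n-2d$, then $\delta_r(m)=\delta_r(m-1)$.
\end{prop}
\begin{proof}
Replacing $L$ by a quotient, we may assume that $n=m+2d$. Write
$$\eta=\delta_r(m-1),\qquad \epsilon=\delta_r(m),\qquad \delta=\delta_r(n),$$
and suppose that $\epsilon<\eta$. Then $\delta\leq\epsilon<\eta<d$.

Among the constants $c_\epsilon(i,j)$ with $i,j\geq r$, the first non-zero ones have level $m$. Let $i=\lfloor(m-\epsilon)/2\rfloor$ and $j=\lceil(m-\epsilon)/2\rceil$. Then $i,j\geq r$, and $c_\epsilon(i,j)\neq0$ by Lemma \ref{lem:poly}. Since $i+j+\eta>m$, it follows from \eqref{eq:doc} that $v=[e_i,e_j]$ lies in $L_m\setminus L_{m+1}$.

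We claim that
\begin{equation}\label{eq:ends}
c_\delta(u,m+h)=0\qquad\text{if } u\geq r,\ h\geq0,\text{ and } u+m+h+\delta\leq n.
\end{equation}
Here $u+h\leq2d$. The element $v_h=(\ad x)^hv$ lies in $L_{m+h}\setminus L_{m+h+1}$, and it is a linear combination of brackets $[e_{i'},e_{j'}]$ with $i'\geq i$, $j'\geq j$, and $i'+j'=m-\epsilon+h$. For each of these,
$$u+i'+\eta\leq 2d+\frac{m+1}{2}+d-1\leq m,$$
because $m\geq6d$. Hence $[e_u,e_{i'}]\in L_{u+i'+\eta}$ by \eqref{eq:doc}, and in the same way $[e_u,e_{j'}]\in L_{u+j'+\eta}$. By the Jacobi identity and \eqref{eq:doc} again,
$$[e_u,[e_{i'},e_{j'}]]\in L_{u+i'+j'+\eta+\delta}\subseteq L_{u+m+h+\delta+1},$$
where we have used that $\eta>\epsilon$. So $L_{u+m+h+\delta+1}$ contains $[e_u,v_h]$. It also contains $[e_u,L_{m+h+1}]$, and therefore it contains $[e_u,e_{m+h}]$. This proves \eqref{eq:ends}.

Now apply Lemma \ref{lem:poly} to $c_\delta$, with $S=n-\delta$. Since $\delta<\eta$, the integer $s$ in that lemma is at least $m-\delta$. Thus $g_S$ is given by a non-zero polynomial of degree at most $2d$. By \eqref{eq:ends} and antisymmetry, this polynomial vanishes at all integers in the intervals $[r,S-m]$ and $[m,S-r]$. These intervals are disjoint, as $S-m\leq2d<m$. Each contains $2d-\delta-r+1$ integers, which is more than $d$ by \eqref{eq:small}. All these integers are distinct in $\FF$, and we have reached a contradiction.
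\end{proof}

\begin{cor}\label{cor:equal}
Let $r\geq2$, and suppose that $f(r)=f(r+1)=d$ and $8d\leq n$. Let $\delta=\delta_r(n-2d)$. Then there is a non-zero constant $c_\delta(i,j)$ of level at most $6d$ with $r<i<j$.
\end{cor}
\begin{proof}
Write $\delta'=\delta_{r+1}(n-2d)\geq\delta$. By Proposition \ref{prop:stable}, $\delta'=\delta_{r+1}(6d)$. So it is enough to prove that $\delta'=\delta$.

Suppose that $\delta'>\delta$, and let $s$ be as in Lemma \ref{lem:poly} for $r$ and $\delta$. Then $s+\delta\leq n-2d$. If $s\geq2r+2$, that lemma gives $c_\delta(r+1,s-r-1)\neq0$, against the definition of $\delta'$. Hence $s=2r+1$, and so $f(r)\leq2r+1+\delta$. But $f(r+1)\geq2r+3+\delta'$ by \eqref{eq:small}, a contradiction.
\end{proof}

\section{The graded case}\label{sec:graded}

\subsection{Vanishing of structure constants}
The following proposition is the heart of the paper. It concerns the structure constants of a graded Lie algebra with relations $[x,y_i]=y_{i+1}$ and $[y_i,y_j]=c(i,j)y_{i+j}$.

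\begin{prop}\label{prop:graded}
Let $q\geq2$ and $T$ be integers, and let $\FF$ be a field whose characteristic is $0$ or larger than $T$. Let $c(i,j)\in\FF$ be given for $i,j\geq q$ with $i+j\leq T$, such that $c(i,i)=0$, $c(j,i)=-c(i,j)$, and
\begin{align}
c(i,j)&=c(i+1,j)+c(i,j+1),\label{eq:R}\\
c(j,k)\,c(i,j+k)&=c(i,j)\,c(i+j,k)+c(i,k)\,c(j,i+k)\label{eq:J}
\end{align}
whenever all the terms are defined. Suppose that $c(i_0,j_0)\neq0$, where $q<i_0<j_0$, and write $s=i_0+j_0$. If $a\geq0$ and $2a+4s\leq T$, then $c(i,j)\neq0$ for some $i,j>a$ with $i+j\leq2a+4s$.
\end{prop}
\begin{proof}
Write $m=2a+4s$, and suppose that
\begin{equation}\label{eq:zero}
c(i,j)=0\qquad\text{whenever } i,j>a \text{ and } i+j\leq m.
\end{equation}
Keeping $m$ fixed, replace $a$ by the least integer for which \eqref{eq:zero} holds. Then $m-2a\geq4s$. Also $a\geq i_0>q$, since $s\leq m$.

\medskip

(1) We first compute $c(a,j)$ and $c(a-1,j)$. By \eqref{eq:R} and \eqref{eq:zero}, $c(a,j)=c(a,j+1)$ for $a<j<m-a$. Hence there is $\gamma\in\FF$ such that
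$$c(a,j)=\gamma\qquad\text{for } a<j\leq m-a,$$
and $\gamma\neq0$ by the minimality of $a$. Using \eqref{eq:R} again, there is $\alpha\in\FF$ such that
$$c(a-1,j)=-\gamma(j+\alpha)\qquad\text{for } a<j\leq m-a+1.$$

\medskip

(2) Next, let $i\geq q$ and $j\geq a+2$, with $i+j\leq m-a+1$. Apply \eqref{eq:J} to the triple $(i,a,j-1)$. Since $c(i+a,j-1)=0$ by \eqref{eq:zero}, part (1) gives
$$c(i,a+j-1)=c(i,j-1).$$
Now apply \eqref{eq:J} to $(i,a-1,j)$. As $i\geq2$, we have $c(i+a-1,j)=0$, and so
$$(j+\alpha)\,c(i,a+j-1)=(i+j+\alpha)\,c(i,j).$$
We conclude that
\begin{equation}\label{eq:lowering}
(j+\alpha)\,c(i,j-1)=(i+j+\alpha)\,c(i,j).
\end{equation}
(In other words, in this range $\ad y_i$ commutes with $y_j\mapsto(j+\alpha)y_{j-1}$.)

\medskip

(3) We use \eqref{eq:lowering} to find a long interval on which $c(q,j)$ vanishes. At most one integer $k$ with $a+1<k\leq a+1+4s$ satisfies $k+\alpha=0$. So we can choose $u\in\{a+1,\,a+1+2s\}$ such that $k+\alpha\neq0$ for $u<k\leq u+2s$. Notice that $u+2s\leq m-a+1$. Define non-zero scalars by $w_u=1$ and $w_k=(k+\alpha)w_{k-1}$ for $u<k\leq u+2s$. By \eqref{eq:lowering}, there are $\kappa_i\in\FF$ such that
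$$c(i,j)=\kappa_i\,\frac{w_j}{w_{i+j}}\qquad\text{for } i\geq q,\ j\geq u,\text{ and } i+j\leq u+2s.$$
Substituting this in \eqref{eq:R} with $j=u$, we obtain
$$\kappa_{i+1}=\big((u+i+1+\alpha)-(u+1+\alpha)\big)\kappa_i=i\kappa_i\qquad\text{for } q\leq i<2s.$$
On the other hand,
$$c(j_0,u)\,c(i_0,j_0+u)=\kappa_{i_0}\kappa_{j_0}\frac{w_u}{w_{u+s}}=c(i_0,u)\,c(j_0,i_0+u).$$
Hence \eqref{eq:J}, applied to $(i_0,j_0,u)$, yields $c(i_0,j_0)\,c(s,u)=0$. Therefore $\kappa_s=0$. Since $\kappa_s=q(q+1)\cdots(s-1)\kappa_q$, also $\kappa_q=0$. Writing $P(j)=c(q,j)$, we have shown that $P(j)=0$ for $u\leq j\leq u+s$.

\medskip

(4) Finally, we propagate these zeros downwards. By \eqref{eq:R} and induction on $i$,
\begin{equation}\label{eq:expand}
c(i,j)=\sum_{h=0}^{i-q}(-1)^h\binom{i-q}{h}P(j+h).
\end{equation}
Let $q\leq j<u$, and assume that $P(j+1)=\dots=P(j+s)=0$. By \eqref{eq:expand},
$$c(s,j)=P(j)\qquad\text{and}\qquad c(i_0,j_0+j)=c(j_0,i_0+j)=0.$$
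Then \eqref{eq:J}, applied to $(i_0,j_0,j)$, gives $c(i_0,j_0)P(j)=0$, so that $P(j)=0$. By descending induction, $P(j)=0$ for $q\leq j\leq u+s$. Now \eqref{eq:expand} implies that $c(i_0,j_0)=0$, which is the desired contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Lie}}
We return to the setting of Section \ref{sec:setting}. The next result says that a single repeated value of $f$ controls almost all the later ones.

\begin{prop}\label{prop:f}
Let $r\geq2$ and suppose that $f(r)=f(r+1)=d$. If $b\geq r$ and $2b+31d\leq n$, then $f(b)\leq2b+29d$.
\end{prop}
\begin{proof}
Let $\delta=\delta_r(n-2d)<d$, and write $q=r+\delta$ and $T=n-2d+\delta<n$. For $i,j\geq q$ with $i+j\leq T$, put
$$c(i,j)=c_\delta(i-\delta,j-\delta).$$
This constant has level $i+j-\delta\leq n-2d$. So \eqref{eq:doc} shows that
$$[e_{i-\delta},e_{j-\delta}]\equiv c(i,j)\,e_{i+j-\delta}\pmod{L_{i+j-\delta+1}},$$
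and that $[L_{i-\delta},L_{j-\delta+1}]\subseteq L_{i+j-\delta+1}$. Comparing the coefficients of $e_{i+j+k-\delta}$ in the Jacobi identity for $e_{i-\delta}$, $e_{j-\delta}$, and $e_{k-\delta}$, we get \eqref{eq:J}. Also, \eqref{eq:R} follows from \eqref{eq:pascal}.

By Corollary \ref{cor:equal}, there are $q<i_0<j_0$ such that $c(i_0,j_0)\neq0$ and $s=i_0+j_0\leq6d+\delta\leq7d$. Let $a=b+\delta-1$. Then
$$2a+4s-\delta\leq2b+29d\leq n-2d,$$
so $2a+4s\leq T$. By Proposition \ref{prop:graded}, there is a non-zero constant $c_\delta(i,j)$ with $i,j\geq b$ whose level is at most $2a+4s-\delta$. Hence $f(b)\leq2b+29d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
Write $t=t(L)$ and $k=\lceil\log_2t\rceil$. If $t=1$, then $L_2$ is abelian and we are done. So we assume that $t\geq2$. Let $r\geq2$ be minimal such that $f(r)=f(r+1)$, and let $d=f(r)\geq r$. Since $f(2)<\dots<f(r)$, we have $r\leq t+1$.

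We claim that $n<32td$. Suppose not, and put $b_h=(15h+1)d$ for $0\leq h\leq t$. If $h<t$, then
$$2b_h+31d\leq(30t+3)d\leq32td\leq n.$$
By Proposition \ref{prop:f} and \eqref{eq:lower},
$$f(b_h)\leq2b_h+29d<\min\{2b_{h+1}+1,\,n+1\}\leq f(b_{h+1}).$$
So $f$ takes at least $t+1$ values. This contradiction proves the claim.

By \eqref{eq:lower}, $L^{(i)}\subseteq L_{3\cdot2^{i-1}-1}$ for all $i\geq1$. As $3\cdot2^k-1\geq t+1\geq r$, we get $L^{(k+1)}\subseteq L_r$, and so $L^{(k+2)}\subseteq L_d$. It follows that
$$L^{(2k+7)}\subseteq L_{2^{k+5}d}\subseteq L_{32td}=0,$$
as required.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:final}

We use the Lazard correspondence between finite $p$-groups and finite Lie rings of $p$-power order, both of nilpotency class less than $p$. It matches normal subgroups with ideals, and it preserves their orders, quotients, and commutators (see \cite{Laz54} or \cite[Ch.~10]{Khu98}).

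\begin{proof}[Proof of Theorem B]
Let $c$ be the nilpotency class of $G$. We may assume that $c\geq4$ and, by Corollary \ref{cor:tail}, that $p\geq5$. Let $m=\min\{c,p-1\}$. Then $\dl(G_m)\leq2$, since either $G_m$ is central or Corollary \ref{cor:tail} applies.

Let $K$ be the Lie ring corresponding to $G/G_{m+1}$, with lower central terms $K_i$. For $2\leq i\leq m-1$, the elements $y\in K$ such that $[y,K_i]\subseteq K_{i+2}$ form an additive subgroup of index $p$ that contains $K_2$. There are at most $m-2<p+1$ of these subgroups, so we can choose $x\in K$ outside all of them. Choose $e_1$ such that $x$ and $e_1$ generate $K$ modulo $K_2$, and define $e_{i+1}=[x,e_i]$. Then $e_i$ generates $K_i$ modulo $K_{i+1}$ for $2\leq i\leq m$, and the centralizer of $x$ in $K_2$ is $K_m$.

The element $px$ lies in $K_2$ and commutes with $x$, so it lies in the central ideal $K_m$. Hence $pe_{i+1}=[px,e_i]=0$ for all $i\geq1$. In particular, $pe_1\in K_2$ commutes with $x$, and so $pe_1\in K_m$. Therefore $L=K/K_m$ is a Lie algebra over the field with $p$ elements. It is as in Section \ref{sec:setting}, with $n=m-1<p$.

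Since $L$ corresponds to $G/G_m$, we have $\dl(L)=\dl(G/G_m)$ and $t(L)=t(G/G_m)\leq t(G)$. By Theorem \ref{thm:Lie},
$$\dl(G)\leq\dl(L)+2\leq2\lceil\log_2t(G)\rceil+9.$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem:degrees}, $t(G)\leq|\cd(G)|$. Hence Theorem B gives
$$\dl(G)\leq2\lceil\log_2|\cd(G)|\rceil+9\leq2\log_2|\cd(G)|+11,$$
as claimed.
\end{proof}

\end{document}
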